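# FACTORIZATION OF STOKES DATA AT A POLE OF ARBITRARY ORDER

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study isomonodromic deformations of Hermitian polynomial systems of arbitrary rank and degree. We prove that along every totally real direction in the space of times, each solution splits into local systems attached to the crossings of levels. The Stokes data of the local systems are free parameters, and the original Stokes matrices are computed from them by Gauss decompositions. In particular, we establish the recursive factorization proposed by X. Xu for poles of order greater than three.

## 0. Introduction

M. Jimbo, T. Miwa and K. Ueno [JMU] found the nonlinear equations which govern the deformations of a linear system with constant Stokes matrices. This paper deals with the systems
$$F'(z)=iH(z)F(z),\qquad H(z)=uz^m+H_{m-1}z^{m-1}+\dots+H_0, \tag{0.1}$$
where the coefficients are Hermitian $n\times n$ matrices, $u$ is diagonal with distinct eigenvalues, and $m\ge1$. The pole at infinity has order $m+2$.

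The Stokes matrices are transcendental functions of $H$. Since Jimbo's work [J], the accepted way of computing them is to follow the deformation to the boundary of the space of times and to express them through the asymptotic parameters of the solution. This is the *connection problem*.

For $n=m=2$ it leads to the formulas of Its and Kapaev for the second Painlevé equation; see [FIKN], [DZ]. In arbitrary rank, X. Xu treated a pole of order two accompanied by a simple pole [X1], and recently the pole of order three, that is, $m=1$ [X2]. In §1.4 of [X2] he describes what is expected for $m\ge2$. Along a certain line in the space of times, (0.1) should split into one system with a pole of order $m+1$ and $n(n-1)/2$ solvable systems of rank two. Iteration should then give explicit formulas for the Stokes matrices.

We prove this, and we do so for a much larger set of directions, which we call *totally real*. This set contains an open cone, on which a single limit splits the system into $mn(n-1)/2$ Landau–Zener systems. The results hold for every Hermitian solution, with no smallness or genericity assumption on its Stokes data. They give the amplitudes, the phases, and a power bound for the error. Directions with non-real level crossings are not considered.

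The main difficulty for $n\ge3$, $m\ge2$ is that the curves along which two exponentials exchange dominance can form a complicated net. We show that for a totally real direction all these curves are transversal to all horizontal lines. The Stokes data can therefore be carried from infinity down to the real axis by lowering a line.

Several ingredients are borrowed. The asymptotic analysis follows the steepest descent method of Deift and Zhou [DZ], with a $\bar\partial$-estimate in the spirit of [MM]. The vanishing argument in §1 is of the kind introduced in [Zh]. The description of Stokes data by chains of flags, and the invariance of such chains under braid moves, are known; see [De], [STWZ], [CZ]. Products of $SU(2)$ factors as coordinates on Schubert cells appear in [Lu]. Lemma 2.2 belongs to the Hermite–Poulain theory of real zeros; cf. [Br].

In §1 we show that Stokes data are global coordinates on the space of systems (0.1). In §2 we construct the factorization, which is purely algebraic. The asymptotic theorem is proved in §3. In §4 we write it out for simple crossings and for Xu's line.

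## §1. Hermitian systems and their Stokes data

**1.1. Notation.** For $v\in\mathbf R^n$, let $N(v)$ be the group of matrices
$$1+\sum_{v_j>v_k}c_{jk}E_{jk},\qquad c_{jk}\in\mathbf C.$$
Call $v$ *regular* if its coordinates are distinct. In that case $B(v)$ denotes the Borel subgroup containing $N(v)$. We identify vectors with diagonal matrices.

We will use the following standard fact. If the relation $v_j>v_k$ is a disjoint union of two transitive relations, then $N(v)$ is the product of the two corresponding subgroups, and the factors are unique.

An *irregular type* is a diagonal matrix $\Theta=\operatorname{diag}(\theta_j)$ of real polynomials such that $\Theta(0)=0$ and $\Theta'=uz^m+\cdots$ with regular $u$. For a matrix function put $F^\sharp(z)=(F(\bar z)^*)^{-1}$. Thus $F^\sharp=F$ means that $F$ is unitary on the real axis.

**1.2. Canonical solutions.** We recall the classical theory; see [Si], [JMU], [Bo1]. The system (0.1) has a unique formal solution
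$$(1+Y_1z^{-1}+\cdots)\,e^{i\Theta(z)}z^{i\mu}, \tag{1.1}$$
where $\Theta$ is an irregular type and $\mu$ is real and diagonal. The eigenvalues of $H(z)$ are the entries of $\Theta'+\mu/z+O(z^{-2})$.

Let $\mathcal M(\Theta)$ be the set of all $H$ with given $\Theta$. The off-diagonal entries of $H_0,\dots,H_{m-1}$ are free coordinates on it, so its real dimension is $mn(n-1)$.

For each $l\in\mathbf Z$ there is a unique solution $F_l$ with the asymptotic expansion (1.1) in the sector $|\arg z-l\pi/(m+1)|<\pi/(m+1)$. It depends holomorphically on the coefficients of $H$. The expansion is uniform in closed subsectors, locally uniformly in $H$. We have
$$F_{l+1}=F_lS_l,\qquad S_l\in N_l:=N((-1)^lu).$$
Write $F_l=F_0C_l$, so that $C_l=S_0\cdots S_{l-1}$ for $l\ge0$.

Uniqueness gives $F_l^\sharp=F_{-l}$ and $F_{m+1}=F_{-m-1}e^{-2\pi\mu}$. Hence $F_0$ and $F_{m+1}e^{\pi\mu}$ are unitary on the real axis, and
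$$W:=S_0S_1\cdots S_m\,e^{\pi\mu}\in U(n). \tag{1.2}$$
By the Iwasawa decomposition, for arbitrary $S_0,\dots,S_{m-1}$ there is exactly one pair $(S_m,\mu)$ satisfying (1.2). We call
$$S=(S_0,\dots,S_{m-1})\in\mathcal S(u,m):=N_0\times\dots\times N_{m-1}$$
the *Stokes data* of $H$, and regard $S_m$, $\mu$, $W$ and $C_l$ as functions of $S$. A smooth family of systems has constant Stokes data if and only if it solves the equations of [JMU].

The Stokes data do not change if we add to $H$ a real scalar polynomial of degree $\le m$. They are also preserved by the rescaling
$$H(z)\mapsto c\cdot c^{-i\mu}H(cz)c^{i\mu},\qquad \Theta(z)\mapsto\Theta(cz),\qquad c>0. \tag{1.3}$$

**1.3. Theorem.** *For each irregular type, the Stokes map $\mathcal M(\Theta)\to\mathcal S(u,m)$ is bijective. Its inverse is real analytic in $(\Theta,S)$. In particular, every isomonodromic deformation extends along any path of irregular types.*

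**Proof.** If two systems in $\mathcal M(\Theta)$ have the same Stokes data, then $F_l\widetilde F_l^{-1}$ does not depend on $l$. It is entire and tends to $1$ at infinity, so the systems coincide.

Let $S$ be given. Define $S_m,\mu$ by (1.2), and put $C_{-l}=(C_l^*)^{-1}$ for $0\le l\le m+1$. Then $C_l^{-1}C_{l+1}\in N_l$ for $-m-1\le l\le m$, and $C_{m+1}=C_{-m-1}e^{-2\pi\mu}$.

By Sibuya's theorem [Si], any collection of matrices in the groups $N_l$, taken over one full turn, is the collection of Stokes matrices of a system meromorphic near infinity with a formal solution of the shape (1.1). The last relation says that the zeroth canonical solution $Z$ of this system is single valued. Thus $Z$ is holomorphic and invertible for large $|z|$, and $ZC_l$ has the expansion (1.1) in the $l$-th sector.

Take a Birkhoff factorization $Z=Z_-z^\Delta Z_+$. Here $Z_-$ is holomorphic and invertible at infinity, $Z_+$ is entire and invertible, and $\Delta$ is diagonal with integer entries. From (1.2) we get $\operatorname{tr}\mu=0$. Hence $\det Z$ has winding number zero, and $\operatorname{tr}\Delta=0$.

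Suppose $\Delta\ne0$. Choose $j$ with $\Delta_j>0$, and let $r$ be the $j$-th row of $Z_+$. Then $rC_l=O(1/z)e^{i\Theta}z^{i\mu}$ in the $l$-th sector. The entire function
$$r(z)r(\bar z)^*=\bigl(r(z)C_l\bigr)\bigl(r(\bar z)C_{-l}\bigr)^*$$
is therefore $O(z^{-2})$, and so vanishes. This gives $r=0$ on $\mathbf R$, which is absurd.

Hence $\Delta=0$. Put $F=Z_-(\infty)Z_+$. The same computation and Liouville's theorem give $F^\sharp=F$. The function $H=-iF'F^{-1}$ is entire and equals $uz^m+O(z^{m-1})$. It is thus a Hermitian polynomial in $\mathcal M(\Theta)$ with Stokes data $S$.

Finally, the map $H\mapsto(\Theta,S)$ is real analytic, and its source and target have the same dimension. If a variation $\delta H$ has $\delta\Theta=0$ and $\delta S=0$, then $\delta F_lF_l^{-1}$ is independent of $l$, entire, and $O(1/z)$. So $\delta H=0$, and the inverse function theorem applies. ∎

**1.4. The Landau–Zener system.** Let $n=2$, $m=1$ and
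$$H=\begin{pmatrix}z/2&\beta\\ \bar\beta&-z/2\end{pmatrix},\qquad \nu=|\beta|^2.$$
Then $\mu=\operatorname{diag}(\nu,-\nu)$ and $S_0=1+\xi E_{12}$, where
$$\xi=\frac{\sqrt{2\pi}\,e^{\pi i/4+\pi\nu/2}}{\Gamma(1+i\nu)}\,\beta,\qquad
W=e^{-\pi\nu}\begin{pmatrix}1&\xi\\-\bar\xi&1\end{pmatrix}. \tag{1.4}$$
In particular $1+|\xi|^2=e^{2\pi\nu}$ and $S_1=1-\bar\xi e^{-2\pi\nu}E_{21}$.

We recall the computation in order to fix the phase. The entry $f=(F_0)_{12}$ satisfies $f''=(i/2-\nu-z^2/4)f$, and $f\sim-\beta z^pe^{-iz^2/4}$ with $p=-1-i\nu$. Hence $f=-\beta e^{-\pi ip/4}D_p(e^{\pi i/4}z)$, where $D_p$ is the parabolic cylinder function.

On the ray $\arg x=3\pi/4$ we have ([WW], 16.52)
$$D_p(x)=-\sqrt{2\pi}\,\Gamma(-p)^{-1}e^{\pi ip}x^{-p-1}e^{x^2/4}+O(1/x).$$
On the other hand, $F_0=F_1S_0^{-1}$ gives $f=-\xi z^{i\nu}e^{iz^2/4}+O(1/z)$ for $\arg z=\pi/2$. Comparison yields $\xi$, and the rest follows from (1.2).

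## §2. Factorization of Stokes data

**2.1. Definition.** *An irregular type $\vartheta$ is called totally real if the following conditions hold.*

*a). The polynomials $\vartheta_j'-\vartheta_k'$, $j\ne k$, have only real zeros. We call these zeros crossings and denote them $x_1>\dots>x_q$.*

*b). For each $a$ there are a set of indices $I_a$ and an integer $m_a\ge1$ such that $\vartheta_j'-\vartheta_k'$ vanishes at $x_a$ exactly when $j,k\in I_a$, and then to order exactly $m_a$.*

A crossing is *simple* if $|I_a|=2$ and $m_a=1$. The totally real types whose crossings are all simple form an open cone. It is non-empty: take $\vartheta'=uf(z)+\varepsilon d$, where $f$ has $m$ simple real zeros, $d$ is generic and $\varepsilon$ is small.

In this section we fix a totally real type with $\vartheta'=uz^m+\cdots$. Let $u_a$ be the traceless part of the restriction of $\vartheta^{(m_a+1)}(x_a)/m_a!$ to $I_a$. It is regular. We call
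$$S^a\in\mathcal S_a:=\mathcal S(u_a,m_a)$$
*local Stokes data*. They determine matrices $S^a_l$, $C^a_l$, $W_a$, $\mu_a$ as in 1.2. We extend the first three to size $n$ by the identity, and $\mu_a$ by zero.

In the upper half-plane $\mathbf H$ put $v(z)=\operatorname{Im}\vartheta(z)$. The components of the set $v_j=v_k$ are the *walls* of the pair $\{j,k\}$.

**2.2. Lemma.** *Let $f$ be a real polynomial of degree $m$ with only real zeros. For each $y>0$ the polynomial*
$$L_yf(x)=\operatorname{Im}\int_0^{x+iy}f(z)\,dz$$
*has $m$ simple real zeros.*

**Proof.** With $\partial=d/dx$, Taylor's formula gives
$$L_y=\frac{\sin y\partial}{\partial}=y\prod_{s\ge1}\Bigl(1-\frac{y\partial}{\pi s}\Bigr)\Bigl(1+\frac{y\partial}{\pi s}\Bigr).$$
Let $c\ne0$ be real. The function $f'/f$ is strictly decreasing between its poles. Hence $f'/f=-1/c$ has as many real solutions as $f$ has distinct zeros, and they are simple. It follows that $1+c\partial$ keeps all zeros real, lowers the multiplicity of each old zero by one, and creates only simple new zeros.

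Now apply to $f$ the factors with $s>m$. The result has only real zeros, by continuity. The remaining factors make them simple. ∎

**2.2.1. Position of the walls.** By the lemma, each pair has exactly $m$ walls. They are disjoint graphs $x=x(y)$, $0<y<\infty$, and $v_j-v_k$ changes sign across each of them.

As $y\to\infty$, the polynomial $y^{-m-1}(v_j-v_k)(ys+iy)$ in $s$ tends to a non-zero multiple of $\operatorname{Im}(s+i)^{m+1}$. So at infinity each pair has one wall in each of the directions $l\pi/(m+1)$, $1\le l\le m$.

The same argument applies to $y^{-m_a-1}(v_j-v_k)(x_a+ys+iy)$ as $y\to0$. Each pair in $I_a$ has one wall leaving $x_a$ in each of the directions $l\pi/(m_a+1)$, $1\le l\le m_a$. This accounts for all the walls.

**2.3. Fields of flags.** A *field* on a subset $X\subset\mathbf H$ assigns to each $z\in X$ a coset $\Phi(z)\in GL_n(\mathbf C)/N(v(z))$. We require that locally on $X$ one has $\Phi(z)=gN(v(z))$ with a constant matrix $g$. We then say that $\Phi$ is *given by* $g$ there. On a connected set which meets no wall, a field is just one coset.

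**2.3.1. Lemma.** *Let $\gamma$ be a horizontal segment whose ends $p,p'$ lie on no wall, and which meets at most one wall of each pair. The fields on $\gamma$ with $\Phi(p)=gN(v(p))$ are exactly those given by the matrices*
$$gS,\qquad S\in N(v(p))\cap N(-v(p')),$$
*and different $S$ give different fields.*

**Proof.** Move from $p$ to $p'$. Suppose that $\Phi$ is given by $C$ up to, but not including, a point $s$ on a wall, and by $C'$ near $s$. Then $C^{-1}C'\in N(v(s^-))$, where $s^-$ is a point just before $s$.

By 1.1 we can write $C^{-1}C'=\lambda\lambda'$, where $\lambda'\in N(v(s))$ and $\lambda$ involves only the pairs whose walls pass through $s$. These pairs have not changed their order between $p$ and $s$. Hence $C\lambda$ gives $\Phi$ from $p$ to a little beyond $s$. Moreover, $\lambda\in N(v(p))\cap N(-v(p'))$.

Starting with $C=g$, we obtain $S$ in finitely many steps. It is unique because $N(-v(p'))\cap N(v(p'))=\{1\}$. ∎

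**2.3.2. Proposition.** *Let $J\subset(0,\infty)$ be an open interval and $y\in J$. Every field on the line $\operatorname{Im}z=y$ extends uniquely to the strip $\operatorname{Im}z\in J$.*

**Proof.** Fix $y_0\in J$, and let $p_1,\dots,p_s$ be the consecutive points where the line at height $y_0$ meets the walls. Choose a thin strip around this line, and in it disjoint rectangles $R_e\ni p_e$ of full height. We may assume that within the strip each wall stays in the rectangle of its point $p_e$, away from the vertical sides.

Take any horizontal line in the thin strip. By Lemma 2.3.1, a field on it is given in $R_e$ by one matrix $g_e$. The pairs which change order in $R_e$ are exactly those with $v_j(p_e)=v_k(p_e)$. So $g_e$ is unique modulo $N(v(p_e))$. The only constraint on these matrices is that $g_e^{-1}g_{e+1}$ belongs to the group $N(v)$ of the gap between the two rectangles.

This description does not depend on the line, and the same matrices define a field on the whole thin strip. Two fields which agree on a line agree on nearby lines, by compactness of the rectangles. Thus the sets of fields on horizontal lines form a locally constant sheaf on $J$, whose sections are the fields on strips. Since $J$ is an interval, this sheaf is constant. ∎

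**2.4. The two ends.** Call a field on $\mathbf H$ *normalized* if it is given by $1$ to the right of all walls. Put
$$\Sigma(p,l)=\Bigl\{z\neq0:\ \Bigl|\arg z-\frac{l\pi}{p+1}\Bigr|<\frac{3\pi}{4(p+1)}\Bigr\},\qquad 0\le l\le p+1.$$
Only consecutive sectors meet, and
$$(-1)^l\operatorname{Im}z^{p+1}\ge|z|^{p+1}/\sqrt2\quad\text{on }\Sigma(p,l)\cap\Sigma(p,l+1). \tag{2.1}$$
For large $R$ and small $r$ put
$$V_l=\Sigma(m,l)\cap\{|z|>R\},\qquad V_{a,l}=(x_a+\Sigma(m_a,l))\cap\{|z-x_a|<r\}.$$

Given local Stokes data, define
$$K_a=W_1\cdots W_{a-1},\qquad A_a=e^{\pi(\mu_1+\dots+\mu_{a-1})},\qquad G_{a,l}=K_aC^a_lA_a^{-1}.$$
We allow $a=q+1$ when $l=0$. By (1.2),
$$G_{1,0}=1,\qquad G_{a,l}^{-1}G_{a,l+1}=A_aS^a_lA_a^{-1},\qquad G_{a,m_a+1}=G_{a+1,0}. \tag{2.2}$$

**2.4.1. Theorem.** *a). Normalized fields correspond bijectively to $S\in\mathcal S(u,m)$. The field of $S$ is given by $C_l$ on $V_l\cap\mathbf H$.*

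*b). Normalized fields also correspond bijectively to $(S^a)\in\prod_a\mathcal S_a$. The field of $(S^a)$ is given by $G_{a,l}$ on $V_{a,l}\cap\mathbf H$, and by $G_{a,0}$ near the real interval $(x_a,x_{a-1})$. Here $x_0=+\infty$ and $x_{q+1}=-\infty$.*

*c). For the resulting bijection $\mathcal F_\vartheta:\prod_a\mathcal S_a\to\mathcal S(u,m)$ we have*
$$W=W_1W_2\cdots W_q,\qquad \mu=\mu_1+\dots+\mu_q. \tag{2.3}$$

**Proof.** a). By (2.1), $N(v)=N_l$ on $V_l\cap V_{l+1}$. So the matrices $C_l$ define a field for $|z|>R$.

On a high horizontal line the walls form $m$ groups. The $l$-th group from the right lies in $V_l$ and contains one wall of each pair. Apply Lemma 2.3.1 to these groups in turn. It shows that a normalized field on the line is given near the $l$-th group by $C_{l-1}S_{l-1}$, where $S_{l-1}\in N_{l-1}$ is unique and arbitrary.

By Proposition 2.3.2 this field extends uniquely to $\mathbf H$, and the extension is given by the $C_l$ above the line. Below the line the walls are bounded. So after increasing $R$ the assertion holds on all of $V_l\cap\mathbf H$.

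b). By (2.1) and (2.2), the matrices $G_{a,l}$ define a field on each small half-disc. In a thin strip $0<\operatorname{Im}z<y_0$ all walls lie in these half-discs. The last relation in (2.2) joins the local fields into one field on the strip.

On a line in this strip the walls form groups indexed by $(a,l)$, $1\le l\le m_a$. Each contains one wall of every pair in $I_a$, and no others. By Lemma 2.3.1, a normalized field is given near this group by $G_{a,l-1}\cdot A_aS^a_{l-1}A_a^{-1}$, where $S^a_{l-1}\in N((-1)^{l-1}u_a)$ is unique and arbitrary. Here $A_a$ depends only on the data already chosen. It remains to apply Proposition 2.3.2 and take $r<y_0$.

c). To the left of all walls, the field is given both by $C_{m+1}=We^{-\pi\mu}$ and by $G_{q+1,0}=K_{q+1}A_{q+1}^{-1}$. These matrices thus agree modulo $N_m$. Uniqueness of the Iwasawa decomposition gives (2.3). ∎

**2.5. Closed formulas.** The proof computes $\mathcal F_\vartheta$: one raises a horizontal line, and refactors a unipotent matrix whenever the line passes an intersection of walls. Often there is a shorter formula.

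Put $B_l=B((-1)^lu)$. Suppose that we know matrices $P_1,\dots,P_m$ with
$$C_lB_l=P_lB_l. \tag{2.4}$$
Then $S_0,S_1,\dots$ are found successively as the first factors of the Gauss decompositions
$$(S_0\cdots S_{l-2})^{-1}P_l\in S_{l-1}B_l,\qquad S_{l-1}\in N_{l-1}. \tag{2.5}$$

We can always take $P_m=W_1\cdots W_q$. Suppose that a path meeting no wall starts where the field is given by $G$, and ends on a high line between the $l$-th and $(l+1)$-th groups of walls. Then we can take for $P_l$ any matrix in $GB_l$.

**2.5.1. Proposition.** *Let $b_1>\dots>b_{m-1}$ be real numbers such that every $\vartheta_j'-\vartheta_k'$ has a zero in each of the $m$ complementary open intervals. Then (2.4) holds for $1\le l\le m-1$ with*
$$P_l=\prod_{x_a>b_l}W_a,$$
*the factors being ordered by increasing $a$.*

**Proof.** Put $g=\prod(x-b_l)$ and $f=\vartheta_j'-\vartheta_k'$. For real $c$, the polynomial $f+cg$ has alternating signs at $+\infty,b_1,\dots,b_{m-1},-\infty$. So all its zeros are real.

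By Lemma 2.2, $L_yg$ and all $L_yf+cL_yg$ have simple zeros. Hence $L_yf$ and $L_yg$ have no common zero, since otherwise a suitable $c$ would make it double.

Let $b_l(y)$ be the $l$-th zero of $L_yg$. The path $b_l(y)+iy$ starts at $b_l$ and meets no wall. It has exactly $l$ walls of each pair on its right. ∎

**2.6. The two-form.** For families of matrices put $(g|h)=\operatorname{tr}(g^{-1}dg\wedge dh\,h^{-1})$ and
$$[g_1,\dots,g_s]=\sum_e(g_1\cdots g_{e-1}|g_e).$$
On $\mathcal S(u,m)$ consider the form
$$\omega=\operatorname{Im}\,[S_0,\dots,S_m,e^{\pi\mu}].$$
Expressions of this kind for the symplectic structure on Stokes data are due to Krichever [Kr] and Boalch [Bo2]. Let $\omega_a$ be the same form on $\mathcal S_a$.

**2.6.1. Proposition.** *We have $\mathcal F_\vartheta^*\omega=\sum_a\omega_a$. For the system of 1.4, $\omega=2\pi\,d\nu\wedge d\arg\beta$.*

**Proof.** We have $(g|h)+(gh|k)=(g|hk)+(h|k)$. So replacing two adjacent letters $g,h$ in a bracket by their product subtracts $(g|h)$. This form is real if both letters are unitary. It is also real if both lie in one group $B(v)$ and have positive diagonals.

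Cut a horizontal line into intervals on which the field is given, from right to left, by $g_0=1,g_1,\dots,g_s=C_{m+1}$. The factorizations of 2.3.1 allow us to choose these matrices smoothly in $S$. Consider
$$\operatorname{Im}\,[g_0^{-1}g_1,\dots,g_{s-1}^{-1}g_s,\ e^{\pi\mu}].$$
This form does not change when we subdivide an interval. Nor does it change when we replace $g_e$ by another representative $g_e\lambda$, because $\lambda$ lies in the groups $N(v)$ at both ends of the interval. It is independent of the height of the line, because the same matrices serve for nearby lines.

A high line gives $\omega$. A low line gives the letters $A_aS^a_lA_a^{-1}$. Split each of them into three letters and merge the adjacent diagonal ones. We obtain the concatenation of the words $(S^a_0,\dots,S^a_{m_a},e^{\pi\mu_a})$. Its bracket is the sum of their brackets plus the real form $[W_1,\dots,W_q]$. This proves the first assertion.

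In the case 1.4, $\omega$ is the imaginary part of
$$(S_0|S_1e^{\pi\mu})=-\frac{d\xi\wedge d\bar\xi}{1+|\xi|^2}=2\pi i\,d\nu\wedge d\arg\xi,$$
and $\arg\xi-\arg\beta$ depends only on $\nu$. ∎

## §3. Asymptotics of isomonodromic deformations

**3.1. Setting.** Let $\vartheta$ be totally real. We consider irregular types $\Theta=T\vartheta_T$, where $T\to+\infty$ and $\vartheta_T\to\vartheta$ in the space of types of degree $m+1$. Choose real points $z_a=z_a(T)\to x_a$. Near $z_a$ we use the coordinate
$$\zeta=(z-z_a)/\ell_a,\qquad \ell_a=T^{-1/(m_a+1)}.$$

Take the traceless part of the restriction of $\Theta(z)-\Theta(z_a)$ to $I_a$. Let $\Theta_{a,T}(\zeta)$ be its Taylor polynomial of degree $m_a+1$ in $\zeta$. The leading coefficient of $\Theta_{a,T}'$ tends to $u_a$.

*We assume that the coefficients of $\Theta_{a,T}$ remain bounded.* This holds for the ray $\vartheta_T=\vartheta$, with $z_a=x_a$. At a simple crossing it always holds, if we take for $z_a$ the nearby zero of $\theta_j'-\theta_k'$.

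Let $\tau_a(z)$ be the mean of the $\theta_j'(z)$, $j\in I_a$. For $H\in\mathcal M(\Theta)$ and real $z$, let $\Pi_a(z)$ be the spectral projector of $H(z)$ for the $|I_a|$ eigenvalues closest to $\tau_a(z)$. Put
$$\kappa=\frac1{(m+1)(m+2)}.$$

**3.2. Theorem.** *Let $H_T\in\mathcal M(T\vartheta_T)$ be any isomonodromic family. Write its Stokes data as $\mathcal F_\vartheta(S^1,\dots,S^q)$. Let $H_{a,T}\in\mathcal M(\Theta_{a,T})$ be the system with Stokes data $S^a$, extended by zero to size $n$.*

*a). For $z=z_a+\ell_a\zeta$, uniformly for $\zeta$ in bounded real intervals,*
$$\ell_a\,\bigl(H_T(z)-\tau_a(z)\bigr)\Pi_a(z)=\Omega_aH_{a,T}(\zeta)\Omega_a^{-1}+O(T^{-\kappa}), \tag{3.1}$$
*where $\Omega_a$ is the diagonal unitary matrix*
$$\Omega_a=e^{i\Theta(z_a)}\,\ell_a^{\,i\mu_a}\prod_{b\ne a}|z_a-z_b|^{i\mu_b}. \tag{3.2}$$

*b). For every choice of $(S^a)\in\prod_a\mathcal S_a$ there is exactly one isomonodromic family with the asymptotics (3.1).*

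The proof occupies the rest of this section. We divide the exact solution $F_0$ of the system $H_T$ by several approximate ones, and show that the quotients are close to $1$. The letter $c$ denotes positive constants independent of $T$.

**3.3. Outer charts.** Let $\Phi$ be the field of our Stokes data. Cover the closed upper half-plane minus the crossings by the sets $V_l$, $V_{a,l}$ and finitely many small discs. Each disc either has its closure in $\mathbf H$, or is centered on $\mathbf R$ away from the crossings. On the part in $\mathbf H$ of each of these sets, $\Phi$ is given by a constant $G$. For the sectors, and for the discs centered on $\mathbf R$, we use the constants of Theorem 2.4.1.

Put
$$D(z)=\prod_a(z-z_a)^{i\mu_a},$$
with arguments in $[0,\pi]$, continued across $\mathbf R$ on the sets which meet it. The matrices $D^{\pm1}$ are bounded, because the $\mu_a$ are real. To a set with the constant $G$ attach the function
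$$M=F_0\,G\,D^{-1}e^{-i\Theta}.$$
By (2.3), $Dz^{-i\mu}\to1$ at infinity. Hence $M\to1$ at infinity in each $V_l$.

On the real interval between $z_a$ and $z_{a-1}$, the matrix $DA_a$ is unitary and $G=K_aA_a^{-1}$. So $M^\sharp=M$ for the sets which meet $\mathbf R$. For each of the other sets, add its mirror image and attach $M^\sharp$ to it.

We now have a symmetric cover of $\mathbf C$ minus the crossings. Choose a symmetric partition of unity subordinate to it. We require that it depend only on $\arg(z-x_a)$ near $x_a$, and only on $\arg z$ near infinity.

Finally, move the cover and the partition by a diffeomorphism which is the translation by $z_a-x_a$ near each $x_a$. We can choose it to commute with conjugation, to be the identity outside a fixed compact set, and to tend to the identity with its derivatives.

**3.4. Inner charts.** Let $F^a_l(\zeta)$ be the canonical solutions of $H_{a,T}$, extended by the identity. By Theorem 1.3 these systems stay in a compact set. Hence, uniformly in $T$,
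$$F^a_l(\zeta)\,e^{-i\Theta_{a,T}(\zeta)}\zeta^{-i\mu_a}=1+O(1/\zeta)\quad\text{in }\Sigma(m_a,l). \tag{3.3}$$
The error is supported in the block $I_a$.

Put $\rho_a=T^{-1/(m_a+2)}$, so that $\ell_a/\rho_a\le T^{-\kappa}$. On the disc $|z-z_a|<3\rho_a$ define
$$E_a=e^{i\Theta}DA_a\,\zeta^{-i\mu_a}e^{-i\Theta_{a,T}(\zeta)},\qquad M_a=F_0K_aF^a_0(\zeta)^{-1}E_a^{-1}.$$
The diagonal matrix $E_a$ is holomorphic in this disc and unitary on $\mathbf R$, and $E_a(z_a)=\Omega_a$. Thus $M_a$ is holomorphic and $M_a^\sharp=M_a$.

The Taylor remainder omitted from $\Theta_{a,T}$ is $O(T\rho_a^{m_a+2})=O(1)$. Therefore the ratios of the entries of $E_a$ with indices in $I_a$ are bounded on the disc.

Add to the partition of unity a radial cutoff which equals $1$ for $|z-z_a|\le\rho_a$ and $0$ for $|z-z_a|\ge2\rho_a$. Multiply the old functions by one minus this cutoff. Denote the final partition by $(\chi_\alpha)$ and the attached functions by $M_\alpha$.

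**3.5. Lemma.** *We have $M_a=1+O(T^{-\kappa})$ on the disc $|z-z_a|\le\rho_a$.*

**Proof.** Let $e(z)$ be the maximum of $\|M_\alpha^{-1}M_{\alpha'}-1\|$ over the pairs such that the supports of $\chi_\alpha$ and $\chi_{\alpha'}$ both contain $z$. By symmetry it suffices to estimate it for $\operatorname{Im}z\ge0$.

For two outer charts,
$$M_\alpha^{-1}M_{\alpha'}=e^{i\Theta}D\,G^{-1}G'\,D^{-1}e^{-i\Theta}.$$
Its $(j,k)$ entry is $O(e^{-\operatorname{Im}(\theta_j-\theta_k)})$, and it vanishes when that of $G^{-1}G'$ does. There are four regions.

*i) Near infinity.* Here $G^{-1}G'=S_l^{\pm1}$ on the overlaps. By (2.1), $e(z)=O(\exp(-cT|z|^{m+1}))$.

*ii) In a fixed small neighborhood of $z_a$, for two outer charts.* Here $|z-z_a|\ge\rho_a$, so $|\zeta|\ge T^\kappa$, and $G^{-1}G'=A_a(S^a_l)^{\pm1}A_a^{-1}$. For $j,k\in I_a$, the term of degree $m_a+1$ in $\zeta$ dominates the other non-constant terms of $\theta_j-\theta_k$. Indeed, the lower terms are $O(|\zeta|^{m_a})$, and the higher ones are $O(|z-z_a|\,|\zeta|^{m_a+1})$. By (2.1) the error is $O(\exp(-c|\zeta|^{m_a+1}))$.

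*iii) In the remaining fixed compact region.* Two charts which share a real point have the same constant. So if $G\ne G'$, the two supports meet here in a compact subset of $\mathbf H$. At each of its points $G^{-1}G'\in N(v(z))$. Hence $v_j-v_k\ge c$ on it for every non-zero off-diagonal entry. This persists when $\vartheta$ is replaced by $\vartheta_T$ and the supports are slightly moved. Thus $e(z)=O(e^{-cT})$.

*iv) On the annulus $\rho_a\le|z-z_a|\le2\rho_a$.* For the outer chart with the constant $G_{a,l}$ we have
$$M_a^{-1}M_\alpha=E_a\,\bigl(F^a_l\,e^{-i\Theta_{a,T}}\zeta^{-i\mu_a}\bigr)\,E_a^{-1}=1+O(T^{-\kappa}),$$
by (3.3) and the bound on the ratios of the entries of $E_a$.

The derivatives of the $\chi_\alpha$ are $O(1/\rho_a)$ near $z_a$ and bounded elsewhere. The integral of $1/|z-w|$ over a disc of radius $2\rho_a$ is $O(\rho_a)$, uniformly in $z$. Therefore
$$\sup_z\iint_{\mathbf C}\frac{e(w)\sum_\alpha|\bar\partial\chi_\alpha(w)|}{|z-w|}\,dA(w)=O(T^{-\kappa}). \tag{3.4}$$

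Put $\Psi=\sum\chi_\alpha M_\alpha$. It is smooth on $\mathbf C$ and tends to $1$ at infinity. For large $T$ we have $e\le1/2$ everywhere. On the support of $\chi_\alpha$ this gives $\|M_\alpha\|\le2\|\Psi\|$, and there
$$\bar\partial\Psi=M_\alpha\sum_{\alpha'}\bar\partial\chi_{\alpha'}\,(M_\alpha^{-1}M_{\alpha'}-1).$$
The Cauchy–Pompeiu formula and (3.4) now give
$$\sup\|\Psi-1\|\le O(T^{-\kappa})\sup\|\Psi\|.$$
The right-hand supremum is finite, so $\Psi=1+O(T^{-\kappa})$. On the disc in question $\Psi=M_a$. ∎

**3.6. End of the proof of Theorem 3.2.** From $F_0K_a=M_aE_aF^a_0$ we obtain
$$H_T=-iM_a'M_a^{-1}+M_a\bigl(-iE_a'E_a^{-1}+\ell_a^{-1}E_aH_{a,T}(\zeta)E_a^{-1}\bigr)M_a^{-1}.$$
Let $\zeta$ be real and bounded. By Lemma 3.5 and Cauchy's inequality, $M_a'=O(1/\rho_a)$. Moreover,
$$-iE_a'E_a^{-1}=\Theta'(z)-\ell_a^{-1}\Theta_{a,T}'(\zeta)+O(1).$$
The entries of this matrix with indices in $I_a$ are $\tau_a+O(1)$. The other entries differ from $\tau_a$ by at least $cT$, by 2.1 b). Consequently
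$$H_T-\tau_a=M_a\bigl(Q+\ell_a^{-1}E_aH_{a,T}E_a^{-1}\bigr)M_a^{-1}+O(1/\rho_a).$$
Here $Q$ is real and diagonal, it vanishes on $I_a$, and its other entries have absolute value at least $cT$.

The matrix $M_a$ is unitary. So exactly $|I_a|$ eigenvalues of $H_T-\tau_a$ lie inside the circle $|\lambda|=cT/2$, and on this circle the resolvent is $O(1/T)$. The resolvent identity gives
$$(H_T-\tau_a)\Pi_a=\frac1{2\pi i}\oint\lambda(\lambda-H_T+\tau_a)^{-1}d\lambda=\ell_a^{-1}M_aE_aH_{a,T}E_a^{-1}M_a^{-1}+O(1/\rho_a).$$

For bounded $\zeta$, the ratios of the entries of $E_a$ on $I_a$ have bounded logarithmic derivatives in $z$. Hence $E_aH_{a,T}E_a^{-1}=\Omega_aH_{a,T}\Omega_a^{-1}+O(\ell_a)$. Multiplying the last display by $\ell_a$ and using Lemma 3.5, we get (3.1).

Existence in b) follows from a) and Theorems 1.3 and 2.4.1. For uniqueness, suppose that one family satisfies (3.1) with two collections $(S^a)$ and $(\widetilde S^a)$. Then
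$$\Omega_aH_{a,T}\Omega_a^{-1}-\widetilde\Omega_a\widetilde H_{a,T}\widetilde\Omega_a^{-1}\to0$$
coefficientwise. These systems stay in a compact set, and the exponent $\mu$ of a system is continuous and invariant under diagonal unitary conjugation. Hence $\mu_a=\widetilde\mu_a$ for all $a$, and so $\Omega_a=\widetilde\Omega_a$. Then $H_{a,T}-\widetilde H_{a,T}\to0$, and continuity of the Stokes map gives $S^a=\widetilde S^a$. By a), the family therefore has Stokes data $\mathcal F_\vartheta(S^1,\dots,S^q)$, and these determine it. ∎

## §4. Connection formulas

**4.1. Simple crossings.** Let $x_a$ be simple, with $I_a=\{j,k\}$. Take for $z_a$ the zero of $\theta_j'-\theta_k'$ near $x_a$. Order the two indices so that
$$h_a:=\theta_j''(z_a)-\theta_k''(z_a)>0.$$
The local Stokes datum is a matrix $1+\xi_aE_{jk}$. Let $\beta_a$ correspond to $\xi_a$ by (1.4), and put $\nu_a=|\beta_a|^2$. Then $\mu_a=\nu_a(E_{jj}-E_{kk})$, and $W_a$ is the matrix in (1.4), placed in the rows and columns $j,k$.

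The local system is obtained from that of 1.4 by the rescaling (1.3) with $c=\sqrt{h_a/T}$. Hence (3.1) at $\zeta=0$ becomes
$$\bigl[(H_T-\tau_a)\Pi_a\bigr]_{jk}(z_a)=\sqrt{h_a}\,\bigl(\beta_ae^{i\varphi_a}+O(T^{-\kappa})\bigr), \tag{4.1}$$
$$\varphi_a=(\theta_j-\theta_k)(z_a)-\nu_a\log h_a+\sum_{b\ne a}(\mu_{b,j}-\mu_{b,k})\log|z_a-z_b|. \tag{4.2}$$
By (2.3), these formulas keep their form under the rescaling (1.3).

**4.1.1. Corollary.** *Suppose that all crossings of $\vartheta$ are simple. Then (4.1) and (4.2) define a bijection between isomonodromic families and points*
$$(\beta_a)\in\mathbf C^{mn(n-1)/2}.$$
*The Stokes data are obtained by applying $\mathcal F_\vartheta$ to the local data (1.4), and*
$$\omega=2\pi\sum_a d\nu_a\wedge d\arg\beta_a.$$

For example, let $n=m=2$ and $u_1>u_2$. Proposition 2.5.1 gives
$$S_0=1+\xi_1E_{12},\qquad S_1=1+\frac{\xi_2-\bar\xi_1}{1+|\xi_1|^2}\,E_{21}.$$

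**4.2. Xu's line.** Let $m\ge2$. Let $u,d$ be regular vectors such that the numbers $-(d_j-d_k)/(u_j-u_k)$, $j<k$, are distinct. Consider the irregular types
$$\Theta_t(z)=\frac{uz^{m+1}}{m+1}+t\,\frac{d\,z^m}{m}+\Theta^0(z),$$
where $\Theta^0$ is a fixed real diagonal polynomial of degree less than $m$, without constant term.

The type $\vartheta=uz^{m+1}/(m+1)+d\,z^m/m$ is totally real. The numbers above are its simple crossings. There is one more crossing, at the origin, which we label $o$. It involves all indices, and $m_o=m-1$.

Let $K_+$ and $K_-$ be the ordered products of the $W_a$ over the positive and the negative crossings. For $a\ne o$, let $z_a(t)\sim tx_a$ be the corresponding simple zero of $\theta_j'-\theta_k'$. Put $z_o=0$.

**4.2.1. Theorem.** *Isomonodromic families $H_t\in\mathcal M(\Theta_t)$ correspond bijectively to the collections*
$$H^o\in\mathcal M(d\,\zeta^m/m),\qquad(\beta_a)_{a\ne o}\in\mathbf C^{n(n-1)/2},$$
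*in such a way that the following holds as $t\to+\infty$.*

*a). Uniformly for bounded $\zeta$,*
$$t^{-1/m}H_t(t^{-1/m}\zeta)=\Omega H^o(\zeta)\Omega^{-1}+O(t^{-1/(m+2)}),\qquad \Omega=t^{-i\mu_o/m}\prod_{a\ne o}|z_a|^{i\mu_a}.$$

*b). At each $z_a(t)$, $a\neq o$, formulas (4.1) and (4.2) hold, with $t^{-1/(m+2)}$ in place of $T^{-\kappa}$.*

*c). The Stokes matrices of $H_t$ are given by (2.5) with*
$$P_l=K_+S^o_0\cdots S^o_{l-1}\quad(1\le l\le m-1),\qquad P_m=K_+W_oK_-.$$

*Here $S^o_l$, $W_o$ and $\mu_o$ belong to the system $H^o$, whose pole has order $m+1$.*

**Proof.** Apply (1.3) with $c=t$ and put $T=t^{m+1}$. Then $\Theta_t(tz)=T\vartheta_T(z)$ with $\vartheta_T\to\vartheta$, and $T^{-\kappa}=t^{-1/(m+2)}$.

At the origin the local type is the traceless part of
$$d\,\zeta^m/m+\Theta^0(t^{-1/m}\zeta)=d\,\zeta^m/m+O(t^{-1/m}).$$
So Theorem 3.2 applies, with $\Pi_o=1$. By Theorem 1.3, the local system, with its scalar part restored, differs by $O(t^{-1/m})$ from the system $H^o\in\mathcal M(d\,\zeta^m/m)$ with the same Stokes data.

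Undoing the rescaling multiplies $\Omega_o$ by $t^{i\mu}$. By (2.3), the product is $\Omega$. This proves a) for real $\zeta$, and hence for complex $\zeta$, since both sides are polynomials of bounded degree. Part b) follows from 4.1, and bijectivity from Theorem 3.2 b).

For c), consider the ray $\arg z=l\pi/m$, where $1\le l\le m-1$. On it $z^m$ is real, so $v(z)$ is a positive multiple of $(-1)^lu$. Thus the ray meets no wall. It starts in $V_{o,l}$, where the field is given by $K_+C^o_lA_o^{-1}$. At infinity it passes between the directions $l\pi/(m+1)$ and $(l+1)\pi/(m+1)$. Now apply 2.5. ∎

**4.2.2. Iteration.** The type $d\,\zeta^m/m$ is the point $t=0$ of a line of the same kind, with $m-1$ in place of $m$. So the theorem can be applied to $H^o$, and so on. At the last step $m=1$, all crossings are simple, and Corollary 4.1.1 applies with $P_1=W$. This expresses the Stokes matrices of every system (0.1) through $mn(n-1)/2$ boundary values, using only (1.4) and Gauss decompositions. It is the recursion proposed in [X2], §1.4.

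**4.3. Passing between two directions.** Let $\vartheta$ and $\widetilde\vartheta$ be totally real types of the same degree whose leading coefficients are ordered in the same way. The irregular types with this order form a convex set, and by Theorem 1.3 every isomonodromic family is defined on all of it. By Theorem 3.2, its local data in the two directions are related by
$$(\widetilde S^a)=\mathcal F_{\widetilde\vartheta}^{-1}\,\mathcal F_\vartheta\,(S^a).$$
For the line of 4.2, the limit $t\to-\infty$ amounts to replacing $d$ by $-d$. Equating the two expressions 4.2.1 c) for the Stokes matrices therefore connects the two ends of this line.
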